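\documentclass[aps,prd,10pt,notitlepage,nofootinbib,showkeys]{revtex4-1}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prf}{{\noindent \bf Proof\; \; }}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\Large Purifying random tensor networks: The entanglement of purification is the cross section of the wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entanglement of purification of a holographic state is conjectured to equal the minimal cross section of its entanglement wedge. For random tensor networks, this has been established only in a restricted range of bond dimensions. We prove it for every network whose wedge is unique. The error is bounded at large bond dimension, and it vanishes if the cross section is unique too. The same formula holds for the regularized entanglement of purification, so that purifying many copies together brings no gain at this precision. The proof treats the density matrix as a random tensor of rank four, removes its melonic contractions, and shows that the remainder can be enhanced by a factor equal to the exponential of the cross section. An entropy inequality valid for all quantum states turns this enhancement into a bound on every purification. Finally, the same decomposition proves that the reflected entropy is twice the cross section, without continuation in the number of replicas.
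\end{abstract}

\keywords{Random tensor networks, Entanglement of purification, Reflected entropy, $1/N$ expansion}

\maketitle

\section{Introduction}

A simple way to produce a quantum state from a discrete geometry is to place independent random tensors on the vertices of a graph and to contract them along its edges. When the bond dimensions are large, the entropy of a part of the boundary is the area of the minimal cut which separates it from the rest \cite{CNZ,HNQTWY}. Random tensor networks thus reproduce the Ryu--Takayanagi formula \cite{RT}, and they have become a standard setting in which holographic proposals can be stated as mathematical problems.

Entropies do not exhaust the correlations of a state with three parties $A$, $B$, $C$. The region between $AB$ and its minimal cut is called the entanglement wedge. It can itself be cut so as to separate $A$ from $B$, and the smallest area $E_W$ of such a cut is the \emph{cross section} of the wedge. Takayanagi and Umemoto \cite{TU}, and independently Nguyen, Devakul, Halbasch, Zaletel and Swingle \cite{NDHZS}, conjectured that at leading order
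\begin{equation} \label{Conjecture}
E_P = E_W .
\end{equation}
Here $E_P$ is the entanglement of purification \cite{THLD}, the least entanglement between $AA'$ and $BB'$ among all purifications of the state of $AB$. The conjecture underlies the construction of tensor networks from AdS/CFT in \cite{BPSW}, and it implies that holographic states carry a large amount of tripartite entanglement \cite{AkersRath}. Dutta and Faulkner \cite{DF} proposed a companion formula, $S_R=2E_W$, for the entanglement of the canonical purification, known as the reflected entropy.

In a network, the wedge is itself an approximate purification, which gives $E_P\leq E_W$ \cite{TU,NDHZS}. The difficulty is the opposite inequality, because a purification may depend on the tensors in an arbitrary way and need not be geometric. This inequality does not follow from the minimal cut formula: it fails for networks of random stabilizer tensors \cite{NDHZS}. The arguments given for it in gravity \cite{BCPR,Cheng} rely on assumptions about the optimal purification.

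The closest results to ours are due to Akers, Faulkner, Lin and Rath. After studying small networks \cite{AFLR1,AFLR2}, they showed that the R\'enyi reflected entropies $S_R^{(n)}$ of integer order $n\geq2$ are given by minimal triway cuts \cite{AFLR3}. The formula $S_R=2E_W$ would follow from a continuation to $n=1$, which they left unproved. They also established the inequality $E_P\geq \frac12 S_R^{(2)}$ \cite{AFLRP}. It yields \eqref{Conjecture} when the minimal triway cut consists of the boundary of the wedge and its cross section. There are open sets of parameters where this is not so, already with one or two tensors, and they point out that this is the situation generically expected in the continuum limit. The stronger inequality $E_P\geq\frac12 S_R$, suggested in \cite{AFLRP} as a way to close the gap, is false for general states \cite{Couch}. For a single tensor, one can use instead the large entanglement of formation of random states \cite{HLW}, but that result concerns one tensor and one copy of the state.

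We close the gap with an idea which has a parallel in random tensor models. Bonzom, Delepouve and Rivasseau \cite{BDR} studied a tensor of rank four through its \emph{necklaces}, which are the matrix traces associated to the different ways of grouping its indices in pairs. They showed that non-melonic contributions, which are hidden by the melonic ones in the usual scaling, can be given their own maximal power of $N$ while keeping a $1/N$ expansion. A density matrix on $AB$ is a tensor of rank four, and a similar masking takes place in it. The contractions of a vertex tensor with its own conjugate, which we call melonic, are negligible for one type of necklaces but can dominate another type. Once they are removed, the second type admits a maximal enhancement, and its value is the cross section. This rescaling resembles that of \cite{BDR}, but none of its theorems is needed.

In Section \ref{sec:networks}, we define the networks, their wedges and the correlation measures, and recall the Feynman expansion.

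In Section \ref{sec:enhanced}, this expansion is bounded for necklaces whose size grows like a power of the bond dimension. We then isolate the non-melonic part of the density matrix and find its scaling.

Section \ref{sec:purification} contains the main result, Theorem \ref{thm:Main}, which proves \eqref{Conjecture} for all networks with a unique wedge. It also covers the regularization $E_P^\infty$, which is the quantity with an operational meaning \cite{THLD} and differs from $E_P$ for general states \cite{ChenWinter,KhanianNegari}. It further covers the $R$-correlation \cite{LevinSmith}, for which the same formula was proposed in \cite{LDS,Umemoto}. If the wedge is not unique, these quantities lie between the cross sections of the smallest and of the largest wedge.

Finally, Section \ref{sec:reflected} proves $S_R=2E_W$ for all networks with a unique wedge.

\section{Random tensor networks and their wedges} \label{sec:networks}

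Logarithms are natural. For a matrix, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. A vector in a tensor product of two spaces is identified with the matrix of its components.

\subsection{States, cuts and cross sections}

A \emph{network} is a finite graph without loops, possibly with multiple edges, in which some vertices are called \emph{terminals} and the others \emph{inner vertices}. Every connected component is required to contain a terminal.

Each edge $e$ carries an index $i_e\in\{1,\dotsc,N_e\}$. For a vertex $x$, let $i_x$ be the list of the indices of the edges incident to $x$. A terminal $x$ carries the space $\cH_x=\bigotimes_{e\ni x}\mathbb{C}^{N_e}$, with basis $|i_x\rangle$. An inner vertex $v$ carries a tensor $T_v$. All the entries $T_v(i_v)$ are independent standard complex Gaussian variables. The vector of the network is
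\begin{equation} \label{Vector}
\Psi = \prod_e N_e^{-1/2}\ \sum_{(i_e)}\ \prod_{v\text{ inner}} T_v(i_v) \bigotimes_{x\text{ terminal}} |i_x\rangle .
\end{equation}

We fix a network $\cG$ with three terminals $A,B,C$ and set of inner vertices $\cV$, as well as an integer $k\geq\max(1,|\cV|)$. Its vector is seen as a matrix with rows in $\cH_A\otimes\cH_B$ and columns in $\cH_C$. The state under study is
\begin{equation}
\rho = \Psi\Psi^\dagger/\|\Psi\|_2^2 .
\end{equation}
The norms of the tensors cancel in $\rho$, so this is the Haar-distributed model of \cite{HNQTWY,AFLRP}. The large $N$ limit is taken at fixed graph, with
\begin{equation} \label{Scaling}
c_e := \log N_e = w_e\log N + O(1),
\end{equation}
where the $w_e>0$ are arbitrary fixed real numbers. The \emph{area} of a set of edges is the sum of its $c_e$, and its \emph{weight} is the sum of its $w_e$.

For $R\subset\cV$, let $\partial R$ be the set of edges with exactly one end in $R\cup\{A,B\}$. We denote its area by $\cA(R)$ and set $r_R=e^{\cA(R)}=\prod_{e\in\partial R}N_e$.

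\begin{definition}
A \emph{wedge} is a subset $W\subset\cV$ for which the weight of $\partial W$ is minimal. For $S\subset W$, the associated \emph{section} is the set of edges between $S\cup\{A\}$ and $(W\setminus S)\cup\{B\}$. The \emph{cross section} $E_W(W)$ is the smallest area of a section. It is said to be \emph{unique} if a single $S$ minimizes the weight of the section.
\end{definition}

The weight of $\partial R$ is a submodular function of $R$. Unions and intersections of wedges are therefore wedges, and there is a smallest wedge $W^-$ and a largest one $W^+$. The equality $W^-=W^+$ means that the network is not at a phase transition of the entropy of $AB$. In that case we simply write $E_W$.

Fix $\eta>0$ smaller than every non-zero difference between the weights of two sets of edges. For $N$ large enough, \eqref{Scaling} has three consequences which will be used repeatedly.
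\begin{itemize}
\item Every edge has area at least $\eta\log N$.
\item If a set of edges has a larger weight than another one, its area is larger by at least $\eta\log N$.
\item Two sets of equal weight have areas which differ by $O(1)$.
\end{itemize}

The letters $K$ and $\kappa$ denote positive constants, respectively large and small, which do not depend on $N$ and may change from line to line. We always assume $N$ large enough. An event holds \emph{with high probability} if its probability is at least $1-N^{-\kappa}$.

\subsection{Correlation measures}

A purification of a state $\rho$ on $\cH_A\otimes\cH_B$ is a unit vector $\psi\in\cH_A\otimes\cH_B\otimes\cH_{A'}\otimes\cH_{B'}$ whose marginal on $AB$ is $\rho$. The auxiliary spaces have arbitrary finite dimensions. For a subsystem $Q$, let $\rho_Q$ be the marginal of $\psi$ and $S(Q)=-\tr\rho_Q\log\rho_Q$. The entanglement of purification and the $R$-correlation are
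\begin{equation}
E_P(\rho)=\inf_\psi S(AA'),\qquad E_R(\rho)=\inf_\psi\Bigl[S(AA')-\tfrac12\bigl(S(A')+S(B')-S(AB)\bigr)\Bigr].
\end{equation}
Since $S(AB)=S(A'B')\leq S(A')+S(B')$, one has $E_R\leq E_P$. Both are subadditive under tensor products, and their regularizations are
\begin{equation}
E_P^\infty(\rho)=\inf_{m\geq1}\frac1m E_P(\rho^{\otimes m}),\qquad E_R^\infty(\rho)=\inf_{m\geq1}\frac1m E_R(\rho^{\otimes m}).
\end{equation}
Of these four quantities, $E_R^\infty$ is the smallest and $E_P$ the largest. The rate of entanglement needed to prepare copies of $\rho$ by local operations and sublinear communication is $E_P^\infty$ \cite{THLD}.

An operator $Y$ on $\cH_A\otimes\cH_B$ is a tensor $Y_{ab,a'b'}$ of rank four, whose indices are given the colors $1,2,3,4$. Grouping the colors 1 and 3 produces the \emph{realigned} matrix $\tilde Y_{aa',bb'}=Y_{ab,a'b'}$ \cite{ChenWu,Rudolph}. In the terminology of \cite{BDR}, $\tr(YY^\dagger)^p$ and $\tr(\tilde Y\tilde Y^\dagger)^p$ are the necklaces of size $p$ and color types 12 and 13. At large $p$ they control respectively $\|Y\|$ and
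\begin{equation} \label{RealignedNorm}
\|\tilde Y\| = \sup\bigl\{\,|\tr Y(F\otimes G)|\ :\ \|F\|_2=\|G\|_2=1\bigr\}\ \leq\ \|Y\|_2 ,
\end{equation}
where $F$ acts on $\cH_A$ and $G$ on $\cH_B$. Both norms are multiplicative under tensor products of bipartite operators.

If $\|Y\|_2=1$, the eigenvalues of $\tilde Y\tilde Y^\dagger$ form a probability distribution, whose entropy we denote by $H(Y)$. The reflected entropy is $S_R(\rho)=H(\sqrt\rho)$.

We will use Fannes' inequality \cite{Fannes}: if two states on a space of dimension $d$ are at distance $t\leq 1/e$ in trace norm, their entropies differ by at most $t\log(d/t)$. In particular, when the dimensions are polynomial in $N$, two unit vectors at distance at most $N^{-\kappa}$ have entanglement entropies which differ by at most $N^{-\kappa/2}$.

\subsection{Feynman graphs}

Take $q$ copies of the vector of a network and $q$ copies of its conjugate. Choose a permutation $\pi_x\in S_q$ for each terminal $x$, and contract the indices at $x$ of the $j$-th conjugate with those of the $\pi_x(j)$-th copy. By Wick's theorem, the expectation of this invariant is a sum over Feynman graphs. They are labeled by one permutation $\pi_v\in S_q$ per inner vertex, which pairs the $j$-th $\overline T_v$ with the $\pi_v(j)$-th $T_v$.

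An edge $e=\{u,v\}$ then gives one face, hence a factor $N_e$, for each cycle of $\pi_u^{-1}\pi_v$. It also gives the normalization $N_e^{-q}$. Let $d(\pi,\pi')$ be $q$ minus the number of cycles of $\pi^{-1}\pi'$, which is the Cayley distance on $S_q$. The expectation is \cite{HNQTWY}
\begin{equation} \label{Feynman}
\cZ=\sum_{(\pi_v)} e^{-\Omega(\pi)},\qquad \Omega(\pi)=\sum_{e=\{u,v\}} c_e\, d(\pi_u,\pi_v).
\end{equation}
For $q=1$ this says that the squared norm of \eqref{Vector} has expectation 1.

\section{Enhanced necklaces} \label{sec:enhanced}

\subsection{The $1/N$ expansion at growing order}

Operator norms require \eqref{Feynman} with $q$ growing with $N$. The minimum of $\Omega$ is classically found by routing paths through the network, see for instance \cite{Hastings,DQW}. The next lemma also controls the sum over all the other Feynman graphs. In a network with two terminals, a \emph{cut} is a partition of the vertices into two sets which separates the terminals. Its area and weight are those of the edges between the two sets.

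\begin{lemma} \label{lemma:Sum}
Consider a network with two terminals $s,t$ and at most $k$ inner vertices, such that $c_e\geq\ell>0$ for all edges. Let $f$ be the minimal area of a cut. Set $\pi_s=\alpha$, $\pi_t=\beta$ and $D=d(\alpha,\beta)$, with $\alpha,\beta\in S_q$.
\begin{enumerate}
\item\label{General} If $q\leq e^{\ell/(2k^2)}$, then $\cZ\leq K_0^{kq}\,e^{-fD}$, where $K_0$ is a universal constant.
\item\label{Unique} If all cuts but one have area at least $f+\ell$, then $\cZ\leq \exp\bigl(kq^2e^{-\ell/k}\bigr)\,e^{-fD}$.
\end{enumerate}
\end{lemma}

\prf Write $d_e=d(\pi_u,\pi_v)$ for $e=\{u,v\}$, and $\Delta=\Omega(\pi)-fD$.
\begin{itemize}
\item {\it Item \ref{General}}\;\; By the max-flow min-cut theorem, there are paths $P$ from $s$ to $t$ and numbers $\varphi_P\geq0$ such that $\sum_P\varphi_P=f$ and $c'_e:=c_e-\sum_{P\ni e}\varphi_P\geq0$ for all $e$. With $L_P=\sum_{e\in P}d_e\geq D$, we obtain a sum of non-negative terms,
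\begin{equation} \label{Excess}
\Delta=\sum_P\varphi_P\,(L_P-D)+\sum_e c'_e\,d_e .
\end{equation}
For each vertex set $g_v=d(\alpha,\pi_v)+d(\pi_v,\beta)-D\geq0$. It vanishes at the terminals, and plays the role which the genus of a submap has in \cite{BDR}.

Let $e=\{u,v\}$. The triangle inequality gives $|g_u-g_v|\leq2d_e$. If $P$ contains $e$, it also shows that $g_u$ and $g_v$ both lie in $[0,L_P-D]$, so that $|g_u-g_v|\leq L_P-D$. Writing $c_e=c'_e+\sum_{P\ni e}\varphi_P$ and using \eqref{Excess}, we find
\begin{equation*}
c_e\,|g_u-g_v|\leq2\Delta .
\end{equation*}
Every inner vertex is joined to a terminal by at most $k$ edges. Hence $g_v\leq2k\Delta/\ell$ and $\sum_v g_v\leq 2k^2\Delta/\ell$. The assumption on $q$ now gives $e^{-\Delta}\leq\prod_v q^{-g_v}$, so it suffices to show that
\begin{equation} \label{OneVertex}
\sum_{\pi\in S_q} q^{-d(\alpha,\pi)-d(\pi,\beta)}\leq K_0^q\,q^{-D}
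\end{equation}
for some $K_0\geq1$.

The left hand side is \eqref{Feynman} for a single $q\times q$ Gaussian matrix $G$. It equals $\bE\prod_\gamma\tr(GG^\dagger/q^2)^{|\gamma|}$, where $\gamma$ runs over the $q-D$ cycles of $\beta^{-1}\alpha$. It is thus at most $q^{q-D}q^{-2q}\,\bE\|G\|^{2q}$. The norm of a real standard Gaussian $q\times q$ matrix exceeds $2\sqrt q+x$ with probability at most $e^{-x^2/2}$ \cite[Theorem II.13]{DS}. Applying this to the real and imaginary parts of $G$ and integrating gives $\bE\|G\|^{2q}\leq(K_0q)^q$, which proves \eqref{OneVertex}.

\item {\it Item \ref{Unique}}\;\; Let $h(u)=d(\alpha,\pi_u)$, and let $b_j$ be the area of the edges leaving the set $Q_j=\{u: h(u)\leq j\}$. Then
\begin{equation*}
\Omega(\pi)\geq\sum_{e=\{u,v\}}c_e\,|h(u)-h(v)|=\sum_{j\geq0}b_j .
\end{equation*}
For $0\leq j<D$, the set $Q_j$ contains $s$ but not $t$, so $b_j\geq f$.

Let $v$ be an inner vertex on the side of $s$ in the minimal cut, and let $j<h(v)$, so that $v\notin Q_j$. If $j<D$, the cut defined by $Q_j$ is not the minimal one and $b_j\geq f+\ell$. If $j\geq D$, then $Q_j$ contains both terminals but not $v$, so some edge leaves it and $b_j\geq\ell$. Summing over $j$ gives $\Delta\geq\ell\,d(\alpha,\pi_v)$. By symmetry, $\Delta\geq\ell\,d(\beta,\pi_v)$ if $v$ is on the side of $t$.

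Let $\pi^0_v$ be $\alpha$ or $\beta$ according to the side of $v$, and $x=e^{-\ell/k}$. We have shown that $e^{-\Delta}\leq\prod_v x^{d(\pi_v^0,\pi_v)}$. The claim follows from $\sum_{\pi\in S_q} x^{d(\id,\pi)}=\prod_{j=1}^{q-1}(1+jx)\leq e^{q^2x}$.
\end{itemize}
\qed

From now on, we take
\begin{equation} \label{Size}
\ell=\eta\log N,\qquad p=\bigl\lfloor N^{\eta/(8k^2)}\bigr\rfloor .
\end{equation}
Consider a network with two terminals and at most $k$ inner vertices, whose edges are edges of $\cG$. For $q\leq2p$, Lemma \ref{lemma:Sum} gives
\begin{equation} \label{SumBound}
\cZ\leq K^q\,e^{-fD},\qquad\text{and}\qquad \cZ\leq 2\,e^{-fD}\quad\text{if the cut of minimal weight is unique.}
\end{equation}

\begin{lemma} \label{lemma:Matrix}
Take two disjoint non-empty sets of vertices of $\cG$ which together contain $A,B,C$. Merge each of them into a terminal and delete the loops. Let $M$ be the matrix of the resulting network and $f$ the minimal area of a cut. With high probability,
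\begin{equation}
\bigl|\,\|M\|_2^2-1\bigr|\leq N^{-\kappa},\qquad \|M\|^2\leq Ke^{-f}.
\end{equation}
If the cut of minimal weight is unique, $K$ can be replaced with $1+N^{-\kappa}$.
\end{lemma}

\prf The expectation of $\|M\|_2^4$ is \eqref{Feynman} with $q=2$ and the identity at both terminals. The term where all $\pi_v=\id$ equals 1. In every other term, some edge has different permutations at its two ends. The variance of $\|M\|_2^2$ is thus at most $2^kN^{-\eta}$, and Chebyshev's inequality gives the first bound.

The expectation of $\tr(MM^\dagger)^p$ is \eqref{Feynman} with a cycle of length $p$ at one terminal and the identity at the other, so that $D=p-1$. By \eqref{SumBound} and Markov's inequality, with probability at least $1-1/N$,
\begin{equation*}
\|M\|^{2}\leq\bigl(N K^p e^{-(p-1)f}\bigr)^{1/p}=K\,(Ne^f)^{1/p}\,e^{-f}.
\end{equation*}
In the unique case, $2^{1/p}$ stands in place of $K$. Since $f=O(\log N)$, we have $(2Ne^f)^{1/p}\leq1+N^{-\kappa}$.
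\qed

\subsection{Inside and outside a wedge}

For $R\subset\cV$, let $\cH_{\partial R}=\bigotimes_{e\in\partial R}\mathbb{C}^{N_e}$, which has dimension $r_R$. We cut $\cG$ along $\partial R$ into two networks.
\begin{itemize}
\item Merging $C$ with $\cV\setminus R$ gives a matrix $V_R$ with rows in $\cH_A\otimes\cH_B$ and columns in $\cH_{\partial R}$. When $A$ and $B$ are treated as one terminal, its cuts have the edge sets $\partial R'$ for $R'\subset R$.
\item Merging $A$ and $B$ with $R$ gives a matrix $U_R$ with rows in $\cH_{\partial R}$ and columns in $\cH_C$. Its cuts have the edge sets $\partial R'$ for $R'\supset R$.
\end{itemize}
The edges of $\partial R$ enter both normalizations, hence $\Psi=\sqrt{r_R}\,V_RU_R$. We define
\begin{equation} \label{Factorization}
\Theta_R=V_RV_R^\dagger,\qquad \Gamma_R=r_R\,V_R^\dagger V_R,\qquad \Sigma_R=r_R\,U_RU_R^\dagger,\qquad\text{so that}\qquad \Psi\Psi^\dagger=V_R\,\Sigma_R\,V_R^\dagger .
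\end{equation}

\begin{prop} \label{prop:Wedge}
With high probability, all the following statements hold.
\begin{enumerate}
\item\label{Norms} $\|\Psi\|_2^2$ and all the traces $\tr\Theta_R$ are within $N^{-\kappa}$ of 1.
\item\label{Bounded} For every wedge $W$, $r_W\|\Theta_W\|\leq K$ and $\|\Sigma_W\|\leq K$.
\item\label{Small} For $R\subsetneq W^-$, $r_{W^-}\|\Theta_R\|\leq KN^{-\eta}$.
\item\label{Inner} For $W=W^-$, $\|\Gamma_W\|=r_W\|\Theta_W\|\leq1+N^{-\kappa}$ and $\|\Gamma_W-1\|_1\leq r_WN^{-\kappa}$.
\item\label{Outer} For $W=W^+$, $\|\Sigma_W\|\leq1+N^{-\kappa}$ and $\|\Sigma_W-1\|_1\leq r_WN^{-\kappa}$.
\end{enumerate}
\end{prop}

\prf Apply Lemma \ref{lemma:Matrix} to the finitely many matrices $V_R$ and $U_R$, which include $\Psi=V_\cV$. Item \ref{Norms} is immediate. Item \ref{Bounded} holds because $\cA(R')\geq\cA(W)-O(1)$ for all $R'$. If $R\subsetneq W^-$, no subset $R'$ of $R$ is a wedge. Then $\cA(R')\geq\cA(W^-)+\eta\log N$, which gives Item \ref{Small}.

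The networks of $V_{W^-}$ and $U_{W^+}$ each have a unique cut of minimal weight, given by $W^-$ and $W^+$ respectively. This yields the operator norms in Items \ref{Inner} and \ref{Outer}. Finally, if a positive $r\times r$ matrix $Y$ satisfies $\|Y\|\leq1+\epsilon$ and $\tr Y\geq(1-\epsilon)r$, then
\begin{equation*}
\|Y-1\|_1\leq\tr(1+\epsilon-Y)+\epsilon r\leq3\epsilon r .
\end{equation*}
This applies to $\Gamma_{W^-}$ and $\Sigma_{W^+}$ and gives the trace norms.
\qed

The cross section enters through the following observation. Choose $S\subset W$ whose section has area $E_W(W)$. Write $\cH_{\partial W}=\cH_{A'}\otimes\cH_{B'}$, where $A'$ collects the edges of $\partial W$ incident to $S\cup\{A\}$ and $B'$ the others. At fixed values of the indices of the section, the network of $V_W$ falls into two disconnected parts. Therefore
\begin{equation} \label{Rank}
V_W=\sum_{j=1}^{\chi}P_j\otimes Q_j,\qquad \chi=e^{E_W(W)},
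\end{equation}
for some matrices $P_j:\cH_{A'}\to\cH_A$ and $Q_j:\cH_{B'}\to\cH_B$.

\subsection{Removing the melonic contractions}

In this subsection $W=W^-$ and $r=r_W$. The entries of $\Theta_W$ are linear in each of the products $T_v(i_v)\overline{T_v(i'_v)}$, for $v\in W$. We call \emph{melonic} the Wick contraction of the two factors of such a product with each other, inside one copy of $\Theta_W$.

\begin{definition}
The \emph{non-melonic part} $X$ is obtained from $\Theta_W$ by the substitution
\begin{equation*}
T_v(i_v)\overline{T_v(i'_v)}\ \longrightarrow\ T_v(i_v)\overline{T_v(i'_v)}-\delta_{i_v,i'_v}\qquad\text{for all }v\in W.
\end{equation*}
The \emph{melonic part} is $Z=\Theta_W-X$.
\end{definition}

In probabilistic terms, $X$ is the top component of the Hoeffding decomposition of $\Theta_W$ \cite{Hoeffding}. For a single tensor it is a centered Wishart matrix, whose realignment was studied by Aubrun and Nechita \cite{AN}. The realignment of $\rho$ itself was related to reflected entropies in \cite{MRW}.

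\begin{theorem} \label{thm:Enhancement}
The operators $X$ and $Z$ are Hermitian. With high probability,
\begin{align}
r\|X\|&\leq1+N^{-\kappa}, & \sqrt r\,\|\tilde X\|&\leq\Lambda\,e^{-E_W(W)}, \label{XBounds}\\
r\|Z\|&\leq KN^{-\eta}, & \sqrt r\,\|Z\|_2&\leq KN^{-\eta/2}. \label{ZBounds}
\end{align}
Here $\Lambda=K$ in general, and $\Lambda=1+N^{-\kappa}$ if the cross section of $W$ is unique.
\end{theorem}

Thus $\sqrt r X$ can be enhanced by the factor $e^{E_W(W)}$ while its realignment stays bounded. This is in general false for $\sqrt r\,\Theta_W$. Indeed, choosing multiples of the identity in \eqref{RealignedNorm} shows that $\|\tilde\Theta_W\|\geq\tr\Theta_W/\sqrt{\dim\cH_A\dim\cH_B}$, whatever the cross section.

\prf We first express the melonic part in terms of smaller networks, then bound the necklaces of color type 13 of $X$.

Let $R\subset W$. Replacing $T_v(i_v)\overline{T_v(i'_v)}$ with $\delta_{i_v,i'_v}$ identifies the two indices of each edge incident to $v$, exactly as the product $V_WV_W^\dagger$ does on $\partial W$. Do this for all $v\in W\setminus R$. The edges with no end in $R\cup\{A,B\}$ are then summed freely, and each gives a factor $N_e$ which cancels its normalization. What is left is $\Theta_R$. Expanding the substitution therefore gives
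\begin{equation} \label{InclusionExclusion}
X=\sum_{R\subset W}(-1)^{|W\setminus R|}\,\Theta_R,\qquad Z=-\sum_{R\subsetneq W}(-1)^{|W\setminus R|}\,\Theta_R .
\end{equation}
Both are Hermitian. The bounds \eqref{ZBounds} follow from Items \ref{Norms} and \ref{Small} of Proposition \ref{prop:Wedge}, together with $\|\Theta_R\|_2^2\leq\|\Theta_R\|\tr\Theta_R$. Item \ref{Inner} and $X=\Theta_W-Z$ then give the first bound of \eqref{XBounds}.

Since $X$ is Hermitian, $(\tilde X^\dagger)_{bb',aa'}=X_{a'b',ab}$. Its necklace of color type 13 thus reads
\begin{equation}
\tr(\tilde X\tilde X^\dagger)^p=\sum_{(a_j),(b_j)}\ \prod_{j=1}^{2p}X_{a_jb_j,\,a_{\alpha(j)}b_{\beta(j)}},
\end{equation}
with $\alpha=(2\ 3)(4\ 5)\dotsm(2p\ \,1)$ and $\beta=(1\ 2)(3\ 4)\dotsm(2p-1\ \,2p)$. The permutation $\alpha^{-1}\beta$ has two cycles, so $d(\alpha,\beta)=2p-2$.

If $\Theta_W$ stood in place of $X$, the expectation would be \eqref{Feynman} for the network of $V_W$, with $\pi_A=\alpha$, $\pi_B=\beta$ and the identity at the third terminal. A melonic contraction is a fixed point of some $\pi_v$. By inclusion-exclusion, the subtraction removes exactly those terms:
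\begin{equation}
\bE\prod_{j=1}^{2p}\Bigl(T_v(i^j_v)\overline{T_v(i'^{\,j}_v)}-\delta_{i^j_v,\,i'^{\,j}_v}\Bigr)=\sum_{\substack{\pi\in S_{2p}\\ \text{no fixed point}}}\ \prod_{j=1}^{2p}\delta_{i_v^{\pi(j)},\,i'^{\,j}_v}.
\end{equation}
The expectation of the necklace is therefore \eqref{Feynman} restricted to permutations $\pi_v$ without fixed points. We treat the two kinds of edges separately.
\begin{itemize}
\item An edge of $\partial W$ has the identity at one end. At the other end it has $\alpha$, $\beta$ or some $\pi_v$, hence a permutation without fixed points. Such a permutation has at most $p$ cycles, so its distance to the identity is at least $p$. These edges contribute at most $e^{-p\cA(W)}=r^{-p}$ to every term.

\item The other edges form the subgraph of $\cG$ induced on $W\cup\{A,B\}$. Each of its connected components contains $A$ or $B$. Otherwise, removing that component from $W$ would not increase the weight of $\partial W$, which is impossible for the smallest wedge. This subgraph is thus a network with two terminals, and its cuts are the sections of $W$. We drop the restriction on the $\pi_v$ and apply \eqref{SumBound} with $q=2p$, $D=2p-2$ and $f=E_W(W)$.
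\end{itemize}
This proves
\begin{equation} \label{NecklaceBound}
\bE\tr(\tilde X\tilde X^\dagger)^p\leq K^{2p}\,r^{-p}\,e^{-(2p-2)E_W(W)},
\end{equation}
with 2 in place of $K^{2p}$ if the cross section is unique. With probability at least $1-1/N$, $\|\tilde X\|^{2p}$ is at most $N$ times the right hand side. Taking the $2p$-th root and using $(2Ne^{2E_W(W)})^{1/(2p)}\leq1+N^{-\kappa}$ gives the second bound of \eqref{XBounds}.
\qed

\section{Entanglement of purification} \label{sec:purification}

\subsection{The cross section formula}

\begin{theorem} \label{thm:Main}
For every network $\cG$ and all weights $w_e>0$, with high probability,
\begin{equation} \label{Main}
E_W(W^-)-K\ \leq\ E_R^\infty(\rho)\ \leq\ E_P^\infty(\rho)\ \leq\ E_P(\rho)\ \leq\ E_W(W^+)+N^{-\kappa}.
\end{equation}
In particular, if the wedge is unique, then $E_P$, $E_P^\infty$, $E_R$ and $E_R^\infty$ are all equal to $E_W+O(1)$. If its cross section is unique too, they are all equal to $E_W+O(N^{-\kappa})$.
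\end{theorem}

The bounds hold for $\frac1mE_P(\rho^{\otimes m})$ simultaneously for all $m$. They also hold in expectation, since all these quantities are $O(\log N)$ for every realization of the tensors.

Two examples show the gain over the bound of \cite{AFLRP}. At leading order, that bound is the area of the minimal triway cut minus $\cA(W)$. We take $N_e=N^{w_e}$ with integer weights.
\begin{itemize}
\item Join a single tensor to the terminals by edges of weights $w_A\leq w_B<w_C<w_A+w_B$. The triway cut gives the lower bound $(w_A+w_B-w_C)\log N$, which can be an arbitrarily small fraction of $w_A\log N$. Theorem \ref{thm:Main} gives $E_P^\infty=w_A\log N+O(1)$.
\item Take two tensors $u,v$, with edges $Au$ and $Bv$ of weight 4, and edges $uv$, $uC$ and $vC$ of weight 3. The wedge is $\{u,v\}$ and its boundary has weight 6. The minimal triway cut has weight 8, which gives the lower bound $2\log N$. Theorem \ref{thm:Main} gives $E_P=3\log N+o(1)$, and the same value for $E_P^\infty$.
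\end{itemize}

To prove the lower bound, we will eliminate the optimization over purifications in favor of the two norms estimated in Theorem \ref{thm:Enhancement}.

\subsection{Reduction to the two norms}

A purification of Schmidt rank $\chi$ forces $\tilde\rho$ to have rank at most $\chi^2$ \cite{DSPC}. We need a counterpart of this fact for entropies, which moreover tolerates terms that are small only in operator norm. No randomness is involved in this subsection.

\begin{prop} \label{prop:Reduction}
Let $\rho$ be a state of rank at most $r$ on $\cH_A\otimes\cH_B$. Assume that $\rho\leq X_1+\dotsb+X_J$ for some Hermitian operators $X_j$. Then, for all $0<\theta<1$,
\begin{equation} \label{Reduction}
E_R^\infty(\rho)\ \geq\ -\frac1\theta\,\log\sum_{j=1}^J\bigl(r\|X_j\|\bigr)^{1-\theta}\bigl(\sqrt r\,\|\tilde X_j\|\bigr)^{\theta}.
\end{equation}
\end{prop}

\prf The state $\rho^{\otimes m}$ has rank at most $r^m$ and satisfies $\rho^{\otimes m}\leq(\sum_jX_j)^{\otimes m}$. Expanding this tensor power gives a decomposition for which the sum in \eqref{Reduction} is raised to the power $m$. It is thus enough to prove the bound for $E_R(\rho)$. Fix a purification $\psi$ and set
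\begin{equation*}
E=S(AA')-\tfrac12\bigl(S(A')+S(B')-S(AB)\bigr).
\end{equation*}

Let $\delta>0$ and consider $n$ copies of $\psi$. For $Q\in\{AB,AA',A',B'\}$, let $\Pi_Q$ be the spectral projector of $\rho_Q^{\otimes n}$ on the interval $[e^{-n(S(Q)+\delta)},e^{-n(S(Q)-\delta)}]$. By the law of large numbers, $(1-\Pi_Q)\psi^{\otimes n}$ tends to zero in norm as $n\to\infty$. Define
\begin{equation}
\phi=\Pi_{A'}\Pi_{B'}\Pi_{AA'}\,\psi^{\otimes n},\qquad \sigma=\tr_{A'B'}|\phi\rangle\langle\phi| .
\end{equation}
The projectors need not commute, but they are contractions. Hence $\phi$ has norm at most 1, and $\phi-\psi^{\otimes n}$ tends to zero in norm by the triangle inequality. We establish three properties of $\sigma$. Below, $Y$ is any operator on $\cH_A^{\otimes n}\otimes\cH_B^{\otimes n}$.

\begin{itemize}
\item The norm of $\Pi_{AB}\phi$ tends to 1, and $\rho^{\otimes n}\geq e^{-n(S(AB)+\delta)}\Pi_{AB}$. For $n$ large enough, therefore,
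\begin{equation} \label{Overlap}
\tr\sigma\rho^{\otimes n}\geq\tfrac12\,e^{-n(S(AB)+\delta)}.
\end{equation}

\item Since $\sigma\geq0$ and $\tr\sigma\leq1$,
\begin{equation} \label{FirstBound}
|\tr\sigma Y|\leq\|Y\| .
\end{equation}

\item The third property is
\begin{equation} \label{SecondBound}
|\tr\sigma Y|\leq e^{n(E-\frac12S(AB)+2\delta)}\,\|\tilde Y\| .
\end{equation}
To prove it, write $\Pi_{AA'}\psi^{\otimes n}=\sum_i s_i\,u_i\otimes v_i$. This is a part of the Schmidt decomposition of $\psi^{\otimes n}$ between $AA'$ and $BB'$, in which every $s_i$ is at least $s:=e^{-n(S(AA')+\delta)/2}$. Let $F_i$ be the matrix of $\Pi_{A'}u_i$, with rows in $A$ and columns in $A'$. Let $G_i$ be the matrix of $\Pi_{B'}v_i$, with rows in $B$ and columns in $B'$. Then
\begin{equation*}
\sigma=\sum_{i,j}s_is_j\,F_iF_j^\dagger\otimes G_iG_j^\dagger .
\end{equation*}
We apply \eqref{RealignedNorm} to each term, then the Cauchy--Schwarz inequality to the sum over $(i,j)$. As $\|F_iF_j^\dagger\|_2^2=\tr(F_i^\dagger F_iF_j^\dagger F_j)$, this gives
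\begin{equation} \label{CauchySchwarz}
|\tr\sigma Y|\leq\|\tilde Y\|\sum_{i,j}s_is_j\|F_iF_j^\dagger\|_2\|G_iG_j^\dagger\|_2
\leq\|\tilde Y\|\ \Bigl\|\sum_is_iF_i^\dagger F_i\Bigr\|_2\ \Bigl\|\sum_is_iG_i^\dagger G_i\Bigr\|_2 .
\end{equation}
The transpose of $F_i^\dagger F_i$ is $\Pi_{A'}\bigl(\tr_A|u_i\rangle\langle u_i|\bigr)\Pi_{A'}$. Moreover $\sum_is_i^2|u_i\rangle\langle u_i|\leq\rho_{AA'}^{\otimes n}$ and $s_i\leq s_i^2/s$. Consequently
\begin{equation*}
0\leq\Bigl(\sum_is_iF_i^\dagger F_i\Bigr)^{T}\leq\frac1s\,\Pi_{A'}\rho_{A'}^{\otimes n}\Pi_{A'} .
\end{equation*}
The operator $\Pi_{A'}\rho_{A'}^{\otimes n}\Pi_{A'}$ has trace at most 1 and eigenvalues at most $e^{-n(S(A')-\delta)}$. The Hilbert--Schmidt norm is monotone on positive operators, so
\begin{equation*}
\Bigl\|\sum_is_iF_i^\dagger F_i\Bigr\|_2\leq \frac1s\,e^{-n(S(A')-\delta)/2}.
\end{equation*}
Since $\sum_is_i^2|v_i\rangle\langle v_i|\leq\rho_{BB'}^{\otimes n}$, the same bound holds for the $G_i$, with $B'$ in place of $A'$. Inserting both in \eqref{CauchySchwarz} proves \eqref{SecondBound}.
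\end{itemize}

We now raise \eqref{FirstBound} to the power $1-\theta$ and \eqref{SecondBound} to the power $\theta$, multiply them, and apply the result to $Y=X_{j_1}\otimes\dotsb\otimes X_{j_n}$. Both norms are multiplicative, so that
\begin{equation}
\tr\sigma\rho^{\otimes n}\leq\sum_{j_1,\dotsc,j_n}\tr\sigma\,(X_{j_1}\otimes\dotsb\otimes X_{j_n})
\leq e^{\theta n(E-\frac12S(AB)+2\delta)}\Bigl(\sum_j\|X_j\|^{1-\theta}\|\tilde X_j\|^\theta\Bigr)^n .
\end{equation}
Compare with \eqref{Overlap}, take logarithms and divide by $n$. Letting $n\to\infty$ and then $\delta\to0$ gives
\begin{equation*}
\theta E\geq-\bigl(1-\tfrac\theta2\bigr)S(AB)-\log\sum_j\|X_j\|^{1-\theta}\|\tilde X_j\|^\theta .
\end{equation*}
Finally $S(AB)\leq\log r$ and $r^{1-\theta/2}=r^{1-\theta}(\sqrt r)^\theta$, which yields \eqref{Reduction}.
\qed

{\bf Remark.} The freedom to take $\theta$ small is what makes the bound useful. A term with a small operator norm then contributes little to \eqref{Reduction}, even if it dominates the realignment of $\rho$. The melonic part is such a term.

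\subsection{Matching bounds}

{\bf Proof} of Theorem \ref{thm:Main}. We work on the event where the conclusions of Proposition \ref{prop:Wedge} and Theorem \ref{thm:Enhancement} hold. Only the first and last inequalities of \eqref{Main} need a proof.

\begin{itemize}
\item {\it Lower bound}\;\; Let $W=W^-$ and $r=r_W$. By \eqref{Factorization}, $\rho$ has rank at most $r$ and
\begin{equation}
\rho\leq\lambda\,\Theta_W=\lambda X+\lambda Z,\qquad\text{where}\qquad\lambda=\|\Sigma_W\|/\|\Psi\|_2^2 .
\end{equation}
Proposition \ref{prop:Wedge} gives $\lambda\leq K$, and $\lambda\leq1+N^{-\kappa}$ if the wedge is unique.

Since $E_W(W)=O(\log N)$, we can fix $0<\theta\leq\frac12$, independent of $N$, such that $\theta E_W(W)\leq\frac\eta4\log N$. By \eqref{XBounds},
\begin{equation*}
\bigl(r\|X\|\bigr)^{1-\theta}\bigl(\sqrt r\,\|\tilde X\|\bigr)^\theta\leq(1+N^{-\kappa})\,\Lambda^\theta e^{-\theta E_W(W)}.
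\end{equation*}
By \eqref{ZBounds}, both $r\|Z\|$ and $\sqrt r\,\|\tilde Z\|\leq\sqrt r\,\|Z\|_2$ are at most 1. Therefore
\begin{equation*}
\bigl(r\|Z\|\bigr)^{1-\theta}\bigl(\sqrt r\,\|\tilde Z\|\bigr)^\theta\leq \bigl(r\|Z\|\bigr)^{1/2}\leq KN^{-\eta/2}\leq KN^{-\eta/4}\,e^{-\theta E_W(W)}.
\end{equation*}
Proposition \ref{prop:Reduction} with $X_1=\lambda X$ and $X_2=\lambda Z$ now gives, as $\Lambda\geq1$,
\begin{equation}
E_R^\infty(\rho)\geq E_W(W)-\log\Lambda-\frac1\theta\log\bigl(\lambda(1+N^{-\kappa})\bigr).
\end{equation}
The loss is at most $K$ in general. It is $O(N^{-\kappa})$ when the wedge and its cross section are both unique.

\item {\it Upper bound}\;\; This is the geometric purification of \cite{TU,NDHZS}, with an estimate of the error. Let $W=W^+$ and $\Phi=V_W\Sigma_W^{1/2}$. Then $\Phi\Phi^\dagger=\Psi\Psi^\dagger$, so that $\Phi/\|\Psi\|_2$ is a purification of $\rho$ with auxiliary space $\cH_{\partial W}$. We split this space into $A'$ and $B'$ as in \eqref{Rank}. Items \ref{Bounded} and \ref{Outer} of Proposition \ref{prop:Wedge} and the inequality $(\sqrt x-1)^2\leq|x-1|$ give
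\begin{equation}
\|\Phi-V_W\|_2^2\leq\|\Theta_W\|\ \|\Sigma_W^{1/2}-1\|_2^2\leq\|\Theta_W\|\ \|\Sigma_W-1\|_1\leq N^{-\kappa}.
\end{equation}
By Item \ref{Norms}, the unit vectors $\Phi/\|\Psi\|_2$ and $V_W/\|V_W\|_2$ are at distance at most $N^{-\kappa}$. According to \eqref{Rank}, the second one has Schmidt rank at most $e^{E_W(W)}$ between $AA'$ and $BB'$. Its entanglement entropy is thus at most $E_W(W)$, and Fannes' inequality gives $E_P(\rho)\leq E_W(W)+N^{-\kappa}$.
\end{itemize}
\qed

\section{Reflected entropy} \label{sec:reflected}

The canonical purification can be treated directly, because it is close to the non-melonic part in Hilbert--Schmidt norm.

\begin{theorem} \label{thm:Reflected}
If the wedge is unique, then with high probability
\begin{equation}
2E_W-K\ \leq\ S_R(\rho)\ \leq\ 2E_W+N^{-\kappa}.
\end{equation}
If the cross section is unique too, $K$ can be replaced with $N^{-\kappa}$.
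\end{theorem}

\prf We work on the same event as above and drop the subscript $W=W^-=W^+$. The Powers--St\o rmer inequality \cite{PS} states that $\|P^{1/2}-Q^{1/2}\|_2^2\leq\|P-Q\|_1$ for positive matrices $P,Q$. Apply it to $\Psi\Psi^\dagger=V\Sigma V^\dagger$ and $r\Theta^2=V\Gamma V^\dagger$. Items \ref{Inner} and \ref{Outer} of Proposition \ref{prop:Wedge} are both available, hence
\begin{equation}
\bigl\|(\Psi\Psi^\dagger)^{1/2}-\sqrt r\,\Theta\bigr\|_2^2\leq\|\Theta\|\ \|\Sigma-\Gamma\|_1\leq N^{-\kappa}.
\end{equation}
Together with Item \ref{Norms} and \eqref{ZBounds}, this shows that $\sqrt r\,\Theta$ and $\sqrt r\,X$ are both within $N^{-\kappa}$ of the unit vector $\sqrt\rho$. By Fannes' inequality, $S_R(\rho)$ is within $N^{-\kappa}$ of both $H(\Theta/\|\Theta\|_2)$ and $H(X/\|X\|_2)$. Each approximation gives one of the two bounds.
\begin{itemize}
\item By \eqref{Rank}, $\Theta=\sum_{i,j}P_iP_j^\dagger\otimes Q_iQ_j^\dagger$. The rank of $\tilde\Theta$ is thus at most $e^{2E_W}$, and $H(\Theta/\|\Theta\|_2)\leq2E_W$.
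\item The entropy of a distribution is at least minus the logarithm of its largest probability. Using \eqref{XBounds} and $\sqrt r\,\|X\|_2\geq1-N^{-\kappa}$, we get
\begin{equation}
H(X/\|X\|_2)\geq-\log\frac{\|\tilde X\|^2}{\|X\|_2^2}\geq2E_W-2\log\Lambda-N^{-\kappa}.
\end{equation}
\end{itemize}
\qed

The same chain of inequalities shows that $\sqrt r\,\|\tilde X\|\geq(1-N^{-\kappa})\,e^{-E_W}$ when the wedge is unique. The enhancement of Theorem \ref{thm:Enhancement} is then maximal.

\section{Conclusion}

We have proved that, in every random tensor network with a unique wedge, the cross section gives the entanglement of purification, the $R$-correlation, their regularizations and half the reflected entropy, up to a bounded error. The geometric purification is therefore optimal at this precision, even against purifications which use many copies of the state and full knowledge of the tensors.

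The argument has three steps.
\begin{itemize}
\item The density matrix is split into a melonic and a non-melonic part. The melonic part is a combination of networks smaller than the wedge, so it is small in operator norm.
\item As in \cite{BDR}, the non-melonic part receives its own scaling. In its necklaces of color type 13 no permutation has a fixed point. This pins the boundary of the wedge and leaves an ordinary minimal cut problem between $A$ and $B$.
\item An interpolation between the two norms converts that scaling into a bound on entropies, which is stable under tensor powers.
\end{itemize}

Several questions are not answered here. At a phase transition the cross section can take several values, and Theorem \ref{thm:Main} only places $E_P$ between those of the smallest and largest wedges. Our constants depend on the graph, so the results do not cover limits in which the graph grows with $N$. We have not considered more than three parties.

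Finally, our theorems concern random tensor networks, and the conjecture \eqref{Conjecture} remains open in AdS/CFT itself. Proposition \ref{prop:Reduction} does however apply to any finite-dimensional state. A decomposition of a regularized holographic density matrix satisfying \eqref{XBounds} and \eqref{ZBounds} would give the lower bound there as well, with no assumption on the optimal purification.

\end{document}
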